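# The Suyama–Terao basis for the Shi arrangement, by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suyama and Terao used Bernoulli polynomials to construct a basis for the derivation module of the cone over the Shi arrangement of type $A_\ell$. We give a short, self-contained proof of their theorem. Newton interpolation and one finite difference turn a logarithmic derivation into a polynomial in one variable. In these terms the basis is triangular, and one sees directly that it generates. The proof uses no freeness criterion, no determinant, and no restriction to the hyperplane at infinity.

## 1. The theorem

Fix $\ell\ge1$, and put $n=\ell+1$ and $S=\mathbb R[x_1,\dots,x_n,z]$. The cone over the Shi arrangement is defined by the linear forms
$$
z,\qquad x_p-x_q,\qquad x_p-x_q-z\qquad(1\le p<q\le n).
$$
Its derivation module $D$ consists of the $\mathbb R$-linear derivations $\theta$ of $S$ such that $\alpha$ divides $\theta(\alpha)$ for each of these forms $\alpha$. (The displayed definition in the preprint of [ST] omits the condition for $\alpha=z$. It is intended there: $z$ is a factor of the defining polynomial and is counted in the proof.)

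For integers $a,b\ge0$, let $B_{a,b}$ be the polynomial determined by
$$
B_{a,b}(t+1)-B_{a,b}(t)=(t+1)^at^b,\qquad B_{a,b}(0)=0 .
$$
It has degree $a+b+1$. Let $\overline B_{a,b}(t,z)=z^{a+b+1}B_{a,b}(t/z)$ be its homogenization. Writing $e_k$ for the $k$th elementary symmetric polynomial, define for $1\le j\le\ell$
$$
F_j(t)=(x_j-x_{j+1}-z)\sum_{a=0}^{j-1}\sum_{b=0}^{\ell-j}(-1)^{a+b}\,
e_{j-1-a}(x_1,\dots,x_{j-1})\,e_{\ell-j-b}(x_{j+2},\dots,x_n)\,\overline B_{a,b}(t,z).
$$
With $\partial_i=\partial/\partial x_i$ and $\partial_z=\partial/\partial z$, put
$$
\eta_1=\sum_{i=1}^n\partial_i,\qquad
\eta_2=z\partial_z+\sum_{i=1}^n x_i\partial_i,\qquad
\varphi_j=\sum_{i=1}^nF_j(x_i)\,\partial_i .
$$
These are exactly the derivations of [ST, Definition 3.1].

**Theorem** (Suyama–Terao [ST, Theorem 3.5]). *The derivations $\eta_1,\eta_2,\varphi_1,\dots,\varphi_\ell$ form an $S$-basis of $D$.*

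In particular $D$ is free with exponents $(0,1,n,\dots,n)$. Athanasiadis [A] first proved this consequence by addition–deletion. We do not assume it.

## 2. Earlier proofs, and what is new

**Suyama and Terao** [ST] check that $\varphi_j\in D$ and then set $z=0$. They factor the coefficient matrix into four matrices, evaluate a determinant of elementary symmetric polynomials, and apply Saito's criterion [Sa].

**Suyama and Yoshinaga** [SY, §4.2] use discrete integrals to construct bases for all extended Shi arrangements of type $A$. For the ordinary Shi arrangement, their derivations agree with the $\varphi_j$ up to scalars and multiples of $\eta_1$. Membership in $D$ becomes easy. The basis property is deduced from Ziegler's criterion and from results on Coxeter multiarrangements and the primitive derivation. The constructions for general root systems by Abe and Terao [AT] and by Suyama [Su] also rest on multiarrangement theory.

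**Gao, Liao and Pan** [GLP, §3] give the simplest earlier proof known to me, as a special case of a result on arrangements between the Linial and Shi arrangements. They prove membership by discrete integration. For independence they set $z=0$, where discrete integrals become ordinary integrals, and use two Vandermonde factorizations to reach a triangular determinant. They finish with a degree count and Saito's criterion.

Each of these proofs obtains generation indirectly, from a general criterion. **The new point here is a direct description of the whole module.** We identify $D/(S\eta_1+S\eta_2)$ with an explicit module $M$ of polynomials in one variable. In $M$ the images of the $\varphi_j$ form a triangular system, and each diagonal entry is exactly the product of the linear factors that the definition of $M$ forces. One elimination therefore proves generation and independence together.

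Compared with [GLP], this removes the passage to $z=0$, the leading-term lemma for discrete integrals, all determinants, the degree count, and Saito's criterion. In their place are Newton interpolation (Lemma 1) and one divisibility observation (in Lemma 2).

Several ingredients are known. The products $f_j$ below and the membership check come from [SY] and are implicit in [ST]. Identity (1) corresponds to [GLP, Proposition 3.7], and evaluation at $x_2,\dots,x_n$ is used, at $z=0$, in [GLP, Proposition 3.4]. Lemma 1 is classical. Triangular elimination of this kind is familiar from flow-up bases of generalized splines; see, for example, [HMR]. No result from these papers is used below.

## 3. The proof

The degree of a polynomial in $S[t]$ means its degree in $t$. We use three elementary facts.

* **(A)** If $F\in S[t]$ and $u,v\in S$, then $u-v$ divides $F(u)-F(v)$.
* **(B)** Nonzero linear forms are prime in $S$. Hence an element divisible by several pairwise non-proportional linear forms is divisible by their product.
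* **(C)** A polynomial in $S[t]$ of degree less than $d$ with $d$ distinct roots in $S$ is zero.

Define the $S$-linear operator
$$
\Delta:S[t]\to S[t],\qquad (\Delta F)(t)=\frac{F(t+z)-F(t)}{z}.
$$
For $d\ge1$ the leading term of $\Delta t^d$ is $dt^{d-1}$. So $\Delta$ lowers the degree of every nonconstant polynomial by one, and its kernel is $S$.

By definition $\Delta\overline B_{a,b}(t,z)=(t+z)^at^b$. Applying $\Delta$ to $F_j$ therefore splits the double sum into a product of two sums, and Vieta's formulas give
$$
f_j:=\Delta F_j=(x_j-x_{j+1}-z)\prod_{s<j}(x_s-t-z)\prod_{s>j+1}(x_s-t).\tag{1}
$$
Here and below, product indices lie in $\{1,\dots,n\}$. Note that $\deg f_j=\ell-1$ and $\deg F_j=\ell$.

**Lemma 1** (Newton interpolation). *Let $1\le m\le n$, and let $a_1,\dots,a_m\in S$ satisfy $a_p\equiv a_q \pmod{x_p-x_q}$ for all $p<q$. Then there is a unique $F\in S[t]$ of degree less than $m$ with $F(x_i)=a_i$ for $1\le i\le m$.*

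*Proof.* Uniqueness is (C). For $m=1$ take $F=a_1$. For $m>1$, let $G$ interpolate $a_1,\dots,a_{m-1}$, by induction. For each $p<m$, (A) gives
$$
a_m-G(x_m)\equiv a_p-G(x_p)=0\pmod{x_m-x_p}.
$$
By (B), $a_m-G(x_m)=c\prod_{p<m}(x_m-x_p)$ for some $c\in S$. Take $F=G+c\prod_{p<m}(t-x_p)$. ∎

**Lemma 2.** *The polynomials $f_1,\dots,f_\ell$ form a basis of the $S$-module*
$$
M=\{f\in S[t]\ :\ \deg f<\ell,\ \text{ and }\ x_p-x_q-z \text{ divides } f(x_q)\text{ for all }1\le p<q\le n\}.
$$

*Proof.* To see that $f_j\in M$, let $p<q$ and put $t=x_q$ in (1). If $p<j$, the first product contains the factor $x_p-x_q-z$. If $q>j+1$, the second product vanishes. Otherwise $(p,q)=(j,j+1)$, and $x_p-x_q-z$ is the factor in front.

For $0\le j\le \ell$, let
$$
M_j=\{f\in M: f(x_s)=0\text{ for all }s>j+1\}.
$$
Then $M_\ell=M$, and $M_0=0$ by (C). For $j\ge1$, formula (1) shows that $f_j\in M_j$ and
$$
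f_j(x_{j+1})=\prod_{p\le j}(x_p-x_{j+1}-z)\prod_{s>j+1}(x_s-x_{j+1})\neq0.\tag{2}
$$
Now take any $f\in M_j$. Every linear factor in (2) divides $f(x_{j+1})$. Those in the first product do so by the definition of $M$. Those in the second do so by (A), because $f(x_s)=0$.

By (B), there is a unique $c\in S$ with $f(x_{j+1})=c\,f_j(x_{j+1})$, that is, with $f-cf_j\in M_{j-1}$. Hence $M_j=M_{j-1}\oplus Sf_j$, and the lemma follows by induction on $j$. ∎

**Proof of the Theorem.** Let $D_0=\{\theta\in D:\theta(z)=0\}$. Since $\eta_2(\alpha)=\alpha$ for every linear form $\alpha$, we have $\eta_2\in D$. Subtracting $(\theta(z)/z)\,\eta_2$ from $\theta\in D$ shows that $D=S\eta_2\oplus D_0$.

For $F\in S[t]$ of degree at most $\ell$, put $\theta_F=\sum_iF(x_i)\partial_i$. This derivation kills $z$, and it sends both $x_p-x_q$ and $x_p-x_q-z$ to $F(x_p)-F(x_q)$. By (A), this value is always divisible by $x_p-x_q$, and
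$$
F(x_p)-F(x_q)\equiv F(x_q+z)-F(x_q)=z\,(\Delta F)(x_q)\pmod{x_p-x_q-z}.
$$
The prime $x_p-x_q-z$ does not divide $z$. Therefore $\theta_F\in D_0$ if and only if $\Delta F\in M$.

By Lemma 1 with $a_i=\theta(x_i)$, every $\theta\in D_0$ equals $\theta_F$ for exactly one $F$ of degree at most $\ell$. So $F\mapsto\theta_F$ is an isomorphism of $S$-modules
$$
L:=\{F\in S[t]:\deg F\le\ell,\ \Delta F\in M\}\ \xrightarrow{\ \sim\ }\ D_0 .
$$
By (1) and Lemma 2, the polynomials $F_1,\dots,F_\ell$ lie in $L$, and $\Delta:L\to M$ sends them to a basis of $M$. The kernel of this map is $S\cdot1$. Hence $1,F_1,\dots,F_\ell$ is a basis of $L$. Its image $\eta_1,\varphi_1,\dots,\varphi_\ell$ is a basis of $D_0$, and adjoining $\eta_2$ gives a basis of $D$. ∎

## 4. A by-product

The same argument gives explicit bases for a family of arrangements between the braid and Shi arrangements, whose freeness is due to Athanasiadis [A].

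Let $N_1\subseteq\dots\subseteq N_\ell$ be sets with $N_j\subseteq\{1,\dots,j\}$. Keep the form $z$ and all the forms $x_p-x_q$, but keep $x_p-x_{j+1}-z$ only when $p\in N_j$. Put $g_j=f_j$ if $|N_j|=j$, and otherwise put
$$
g_j=\prod_{p\in N_j}(x_p-t-z)\prod_{s>j+1}(x_s-t).
$$
Let $G_j$ be obtained from $g_j$ by replacing each power $t^b$, $b\ge 0$, with $\overline B_{0,b}(t,z)$. Then $\Delta G_j=g_j$.

**Proposition.** *The derivations $\eta_1,\eta_2,\theta_{G_1},\dots,\theta_{G_\ell}$ form a basis for the derivation module of this arrangement.*

*Proof.* Define $M$ using only the retained forms. In both cases $\deg g_j<\ell$. If $g_j=f_j$, we already know that $g_j\in M$. Otherwise $g_j\in M$ because $g_j(x_{k+1})=0$ for $k>j$, while $N_k\subseteq N_j$ for $k\le j$. In both cases $g_j\in M_j$, and $g_j(x_{j+1})$ is the product in (2) with $p$ restricted to $N_j$. The rest of Section 3 applies word for word. ∎

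## References

[A] C. A. Athanasiadis, *On free deformations of the braid arrangement*, European J. Combin. **19** (1998), 7–18.

[AT] T. Abe and H. Terao, *Simple-root bases for Shi arrangements*, J. Algebra **422** (2015), 89–104; arXiv:1111.3510.

[GLP] R. Gao, S. Liao and X. Pan, *Explicit bases for all free cones over Linial–Shi intermediate arrangements of type $A_{\ell-1}$*, arXiv:2612.09575 (2026).

[HMR] M. Handschy, J. Melnick and S. Reinders, *Integer generalized splines on cycles*, arXiv:1409.1481 (2014).

[Sa] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **27** (1980), 265–291.

[ST] D. Suyama and H. Terao, *The Shi arrangements and the Bernoulli polynomials*, Bull. Lond. Math. Soc. **44** (2012), 563–570; arXiv:1103.3214.

[Su] D. Suyama, *Uniform operator formulas for bases of extended Catalan and Shi arrangements*, arXiv:2612.05676 (2026).

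[SY] D. Suyama and M. Yoshinaga, *The primitive derivation and discrete integrals*, SIGMA **17** (2021), 038; arXiv:2009.13710.
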